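\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Irregular connections with a given index of rigidity]{Finiteness for irregular connections with a given index of rigidity}
\author{Claude}
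\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, up to M\"obius transformations, rank one twists and Fourier transforms, the irreducible connections on the projective line with $N>2$ accessory parameters have finitely many types. Arbitrary ramified irregular singularities are allowed. The Katz--Arinkin algorithm always reaches the smallest rank in an equivalence class, and this rank satisfies the sharp bound $3N$. As an application, we classify the types for $N=2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
An irreducible meromorphic connection on $\PP^1$ can often be simplified by M\"obius transformations, twists by rank one connections, and Fourier transforms. We call these the \emph{Katz operations}. They preserve the number $N$ of accessory parameters, or equivalently the index of rigidity $2-N$. In several cases they are known to reduce all connections with a given $N$ to a finite list of types: by Katz \cite{Katz} for $N=0$ and regular singularities, by Arinkin \cite{Arinkin} for $N=0$ and arbitrary singularities, by Kostov \cite{Kostov} for $N=2$ and regular singularities, by Oshima \cite{Oshima} for every $N$ and regular singularities, and by Hiroe--Oshima \cite{HO} for every $N$ and unramified irregular singularities. For $N=2$, finiteness holds up to multiples.

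In this paper, we treat every $N$ and arbitrary singularities. The difficulty lies in the ramified singularities, whose formal solutions involve exponentials of fractional powers of the coordinate. The results of Oshima and Hiroe--Oshima rest on a Kac--Moody root system whose Weyl group acts by Euler transforms, and this description does not cover the ramified case. The closest result known to us is due to Dou\c{c}ot \cite{Doucot}, who proves finiteness when there is one singular point carrying one Galois orbit of exponential factors, of multiplicity one. To our knowledge, the general problem was open even for $N=2$.

One motivation is Boalch's programme \cite{Boalch} of classifying the moduli spaces of wild non-abelian Hodge theory. The number $N$ is the dimension of the moduli space of connections with fixed formal data, and a single space has presentations of arbitrarily large rank. The programme asks for the minimal presentations in each dimension, and it predicts a list of eleven spaces in dimension two. A second motivation is the classification of Painlev\'e-type equations. The known four-dimensional equations are obtained by degenerating four Fuchsian systems \cite{HKNS,Kawakami}, which leaves the possibility of further examples from ramified connections of large rank. For logarithmic Higgs fields with nilpotent residues and a classical structure group, a related finiteness theorem was recently proved by Alekseev \cite{Alekseev}.

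\subsection{Main results}
Two irreducible connections on $\PP^1$ are \emph{Katz equivalent} if they are related by a sequence of Katz operations. A connection is \emph{minimal} if it has the smallest rank in its equivalence class. The \emph{type} of a connection consists of the discrete invariants of its singularities: the ramification of the exponential factors, the pole orders of their differences, and the multiplicities in the formal monodromy (Definition \ref{def:type}).

\begin{theorem}[Theorem \ref{thm:bound}, Corollary \ref{cor:finite}]\label{thm:A}
Let $E$ be a minimal irreducible connection on $\PP^1$ of rank $r$, with $N>2$ accessory parameters. Then either $r\leq N$, or $E$ is a rank one twist of a Fuchsian connection with three singular points and $r\leq 3N$. Both bounds are attained for every even $N>2$.

In particular, for each $N>2$ there is a finite list of types such that every irreducible connection with $N$ accessory parameters is Katz equivalent to one whose type is in the list.
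\end{theorem}

These are the bounds found by Oshima for Fuchsian equations. On curves of positive genus, finiteness holds without any operations (Corollary \ref{cor:finite}).

The algorithm of Katz and Arinkin has two kinds of steps. After a choice of coordinate and a twist, one applies either a Fourier transform or a middle convolution. For a non-rigid connection, one might expect that the minimum is sometimes reached only by first raising the rank. We show that this is never necessary.

\begin{theorem}[Theorem \ref{thm:minimal}]\label{thm:B}
An irreducible connection of rank at least two is minimal if and only if its local invariants satisfy the inequalities \eqref{eq:F} and \eqref{eq:M} below. If one of them fails, a single step of the Katz--Arinkin algorithm lowers the rank.
\end{theorem}

Our strategy is to replace a formal connection by a spectral curve and to blow up the ambient surface until this curve is disjoint from the poles of the symplectic form. This construction is due to Kontsevich--Soibelman \cite{KS} and Diaconescu--Donagi--Pantev \cite{DDP} for Higgs bundles. Rains \cite{Rains} uses such surfaces to simplify equations by transformations which may turn a differential equation into a difference equation, and Hiroe \cite{Hiroe} relates the index of rigidity to spectral curves.

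We split the polar divisor of the symplectic form into effective pieces, one for each order of the pole. This distributes the multiplicities of the spectral curve among several partitions of the rank. The result is a Fuchsian type with the same rank and the same $N$, a numerical version of the unfolding known for unramified singularities \cite{OshimaVersal}. The main estimate, Lemma \ref{lem:cluster}, is in the spirit of Noether's inequality for Cremona transformations. It shows that if the unfolded type can be simplified, then so can the original connection.

The unfolding also gives explicit lists in small dimension. In rank two, the type of a singular point is determined by one number $d\in\frac12\Z_{\geq0}$, the pole order of the difference of the two exponential factors.

\begin{cor}[Corollary \ref{cor:two}]\label{cor:C}
Every irreducible connection on $\PP^1$ with $N=2$ is Katz equivalent to a connection whose type is a multiple of one of the following:
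\begin{enumerate}
\item the rank two types
\[
(0,0,0,0),\ (0,0,1),\ (0,0,\tfrac12),\ (1,1),\ (1,\tfrac12),\ (\tfrac12,\tfrac12),\ (0,2),\ (0,\tfrac32),\ (3),\ (\tfrac52);
\]
\item the Fuchsian types $(1^3,1^3,1^3)$, $(2^2,1^4,1^4)$, $(3^2,2^3,1^6)$, of ranks $3$, $4$, $6$.
\end{enumerate}
\end{cor}

The types in (1) are the ten linear problems attached to the Painlev\'e equations \cite{vdPS}. They account for eight of the spaces in Boalch's list, two of which occur twice, and the types in (2) account for the other three. Thus the predicted list is complete at the level of types, up to multiples. We do not compare the hyperk\"ahler metrics of different presentations, nor the moduli space of a type with those of its multiples. For $N=4$, we show that every minimal connection is a twist of a Fuchsian connection with three singular points, or unfolds to one of the four Fuchsian types mentioned above (Corollary \ref{cor:four}).

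\subsection{Outline}
Section 2 is local. We construct the unfolding of a formal connection and compare it with the invariants which govern the Katz operations. In Section 3, we prove the minimality criterion, and then deduce the rank bounds, the finiteness theorem and the lists for $N=2,4$. Appendix \ref{app} contains a short proof of Oshima's inequalities for tuples of partitions.

\subsection{Notations}
We work over $\C$. A \emph{connection} on a smooth projective curve is a finite dimensional vector space with a connection over the function field. A \emph{formal connection} is the same object over $\C((z))$. We write $E_x$ for the formal connection of $E$ at $x$, and we say that $E$ is \emph{singular} at $x$ if $E_x$ is not trivial. Slopes are listed with multiplicity, so a formal connection $V$ has $\rk V$ slopes, with sum $\irr V$.
\begin{itemize}
\item $s_+=\max(s,0)$.
\item $\delta(V)=\rk V+\irr V-\dim V^\nabla$. This is a non-negative integer, and it vanishes only for trivial $V$.
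\item $\delta(V',V)=\delta(V'^\vee\otimes V)$, which is symmetric in $V'$ and $V$.
\item $\chi(E',E)=(2-2g)\rk E'\rk E-\sum_x\delta(E'_x,E_x)$, on a curve of genus $g$.
\item $N(E)=2-\chi(E,E)$, for irreducible $E$.
\item $\|\lambda\|^2$ is the sum of the squares of the parts of a partition $\lambda$. A partition is \emph{trivial} if it has one part.
\end{itemize}
The number $\chi(E',E)$ is the Euler characteristic of the de Rham cohomology of the intermediate extension of $E'^\vee\otimes E$; see \cite{BE,Arinkin}. In particular, $\chi(E',E)\leq0$ if $E'$ and $E$ are irreducible and not isomorphic, and $N(E)$ is the dimension of the first cohomology group for $E'=E$.

\section{Formal connections}
\subsection{Types}
We recall the Levelt--Turrittin classification \cite{Malgrange}. An irreducible formal connection $W$ of rank $p$ is the direct image under $z=t^p$ of a rank one connection
\[
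d+(a(t)+\rho)\frac{dz}{z},\qquad a\in t^{-1}\C[t^{-1}],\quad \rho\in\C,
\]
where the $p$ conjugates $a(\zeta t)$, $\zeta^p=1$, are distinct. We call these conjugates the \emph{polar parts} of $W$, and we call $\rho$, which is well defined modulo $\Q$, its \emph{exponent}. Every formal connection is a direct sum
\[
V=\bigoplus_i W_i\otimes U_{k_i},
\]
where $W_i$ is irreducible and $U_k$ is the indecomposable unipotent regular connection of rank $k$. The space of morphisms $W'\otimes U_{k'}\to W\otimes U_k$ has dimension $\min(k,k')$ if $W'\cong W$, and is zero otherwise.

A \emph{label} is a pair $\alpha=(W,j)$, where $W$ is an isomorphism class of irreducible formal connections and $j\geq1$. Let $p_\alpha$ be the rank of $W$ and $A_\alpha$ its set of polar parts. The multiplicity of $\alpha$ in $V$ is
\[
m_V(\alpha)=\#\{i: W_i\cong W,\ k_i\geq j\}.
\]
Then $\rk V=\sum_\alpha p_\alpha m_V(\alpha)$. Denote by $d(a,a')\in\Q_{\geq0}$ the pole order in $z$ of $a-a'$, with $d(a,a)=0$. The classification gives
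\begin{equation}\label{eq:delta}
\delta(V',V)=\sum_{\alpha',\alpha}m_{V'}(\alpha')m_V(\alpha)
\Big(p_{\alpha'}p_\alpha+\sum_{a'\in A_{\alpha'},\,a\in A_\alpha}d(a,a')-[\alpha=\alpha']\Big),
\end{equation}
where $[\alpha=\alpha']$ is $1$ if $\alpha=\alpha'$ and $0$ otherwise.

\begin{definition}\label{def:type}
The \emph{type} of $V$ is the finite set of pairs $(\alpha,a)$ with $m_V(\alpha)>0$ and $a\in A_\alpha$, considered up to bijections preserving the Galois action and the functions $m_V$ and $d$. A point $x$ is \emph{essential} for a connection $E$ if $\delta(E_x,E_x)>0$, that is, if $E_x$ is not a sum of copies of one rank one connection. The \emph{type} of $E$ consists of its rank and the unordered collection of its types at the essential points. A \emph{multiple} of a type is obtained by multiplying the rank and all multiplicities by the same positive integer.
\end{definition}

The type does not depend on the coordinate and is unchanged by rank one twists. For a regular singularity it is a partition of the rank, usually called the spectral type.

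\subsection{Spectral curves}
For the rest of this section, fix $n\geq2$. All formal connections will have slopes at most $n-1$. Consider
\[
Y=\operatorname{Spec}\C[z,y],\qquad F=\{z=0\},\qquad \omega=z^{-n}\,dy\wedge dz.
\]
By a \emph{point} we mean a point of $F$ or a point infinitely near to one. The \emph{ancestors} of a point are the points which must be blown up to reach it. We write $e_P$ for the exceptional curve of $P$. We will use Noether's formula \cite{Casas}: the intersection number along $F$ of two curves without common components is the sum, over all points, of the products of the multiplicities of their strict transforms.

A point is \emph{polar} if $\omega$ has a pole at it. The ancestors of a polar point are polar. On a surface obtained by blowing up polar points, $\omega$ has no zeros, and we denote its polar divisor by $D$. On $Y$ we have $D=nF$, and the blow-up $\pi$ of a polar point $P$ replaces $D$ by $\pi^*D-e_P$. We call $o(P)=\mult_PD$ the \emph{order} of $P$, so that $e_P$ has multiplicity $o(P)-1$ in $D$. If $o(P)=1$, then every polar point infinitely near to $P$ also has order one.

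Let $a\in t^{-1}\C[t^{-1}]$ be a polar part of an irreducible connection of rank $p$. Define
\[
\Psi_a:\A^2\to Y,\qquad (t,u)\mapsto\big(t^p,\ t^{p(n-1)}(a(t)+u)\big).
\]

\begin{lem}\label{lem:chart}
There is a polar point $P_a$ of order two with the following property. Let $S$ be obtained by blowing up $P_a$ and its ancestors. Then the lift of $\Psi_a$ to $S$ is defined and \'etale along $\{t=0\}$, and embeds this line in $e_{P_a}$. Moreover, $P_a=P_{a'}$ if and only if $a$ and $a'$ are conjugate.
\end{lem}
\begin{proof}
The extension $\C(t,u)/\C(z,y)$ is Galois, with automorphisms
\[
t\mapsto\zeta t,\qquad u\mapsto u+a(t)-a(\zeta t),\qquad \zeta^p=1.
\]
For $\zeta\neq1$, the image of $u$ has a pole along $t=0$. Hence the valuation $\ord_t$ has trivial decomposition group. Its restriction $\nu$ to $\C(z,y)$ is divisorial. Blow up the successive centres of $\nu$ until the centre is a curve $e$, and call the resulting surface $S$. Then the lift of $\Psi_a$ is \'etale at the generic point of $\{t=0\}$. Since
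\[
\Psi_a^*\omega=p\,du\wedge\frac{dt}{t},
\]
all these centres are polar, and $e$ has multiplicity one in $D$. As $n\geq2$, the curve $e$ is not $F$. So $e=e_{P_a}$ for a point $P_a$ of order two.

The additive group acts on $\A^2$ by $u\mapsto u+b$ and on $Y$ by $y\mapsto y+bz^{n-1}$. It preserves $\nu$, so it acts on $S$, and the lift of $\Psi_a$ is equivariant. Therefore the lift is defined and \'etale along the whole line $\{t=0\}$. It maps this line onto a nontrivial orbit, hence isomorphically.

Conjugate polar parts give the same valuation. Conversely, if $P_a=P_{a'}$, the two \'etale maps give a local analytic isomorphism between $(t,u)$ and $(t',u')$, with $t^p=t'^{p'}$ and $a(t)+u=a'(t')+u'$. It follows that $p=p'$, that $t=\zeta t'$, and that $a(\zeta t')-a'(t')$ has no pole. Thus $a$ and $a'$ are conjugate.
\end{proof}

Choose pairwise distinct numbers $\epsilon_\alpha\in\C$, one for each label $\alpha$. They only serve to separate the labels and need not be related to the exponents. For $a\in A_\alpha$ and $s\in\C$, let $\Gamma_{\alpha,s}\subset Y$ be the image under $\Psi_a$ of the line $u=\epsilon_\alpha+st$. Let $Q_\alpha\in e_{P_a}$ be the image of $(0,\epsilon_\alpha)$. Neither depends on the choice of $a$.

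By Lemma \ref{lem:chart}, the points $Q_\alpha$ have order one and are pairwise distinct. The strict transform of $\Gamma_{\alpha,s}$ is smooth and transverse to $D$ at $Q_\alpha$, and it becomes disjoint from $D$ when $Q_\alpha$ is blown up. So the polar points on $\Gamma_{\alpha,s}$ are $Q_\alpha$, $P_a$ and the ancestors of $P_a$. Among them, only $Q_\alpha$ has order one. The multiplicities of $\Gamma_{\alpha,s}$ at these points do not depend on $s$, because they are its intersection numbers with the total transforms of the exceptional curves.

For a formal connection $V$, define the \emph{spectral curve} and its multiplicities by
\[
C_V=\sum_\alpha m_V(\alpha)\,\Gamma_{\alpha,0},\qquad
\mu_P(V)=\mult_P(\text{strict transform of }C_V).
\]
We have $C_V\cdot F=\rk V$ and $\mu_{Q_\alpha}(V)=m_V(\alpha)$.

\begin{prop}\label{prop:pairing}
If $V$ and $V'$ have ranks $r$ and $r'$, then
\[
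\delta(V',V)=nrr'-\sum_{P\ \mathrm{polar}}\mu_P(V')\mu_P(V).
\]
\end{prop}
\begin{proof}
Let $s\neq s'$. Every point common to $\Gamma_{\alpha,s}$ and $\Gamma_{\alpha',s'}$ is polar. Indeed, if $\alpha\neq\alpha'$ the second curve does not pass through $Q_\alpha$, and if $\alpha=\alpha'$ the two curves have different tangents there. So Noether's formula for these curves involves only polar points.

We can also compute their intersection number along $F$ from the resultant. The curve $\Gamma_{\alpha,s}$ is defined by a monic polynomial in $y$, whose roots are the conjugates of $z^{n-1}(a+\epsilon_\alpha+sz^{1/p_\alpha})$. The difference between a root for $\Gamma_{\alpha,s}$ and a root for $\Gamma_{\alpha',s'}$ has valuation $n-1-d(a,a')$, unless $\alpha=\alpha'$ and $a=a'$. In those $p_\alpha$ cases it has valuation $n-1+1/p_\alpha$. Hence the intersection number is
\[
(n-1)p_\alpha p_{\alpha'}-\sum_{a,a'}d(a,a')+[\alpha=\alpha'].
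\]
Multiply by $m_V(\alpha)m_{V'}(\alpha')$, sum over the labels, and compare with \eqref{eq:delta}.
\end{proof}

\subsection{Unfolding}
We assign a colour $\kappa(P)\in\{1,\dots,n\}$ to every polar point. At the same time, we construct a decomposition
\[
D=R_1+\dots+R_n
\]
into effective divisors on every surface obtained by blowing up polar points. On $Y$, put $R_j=F$ for all $j$. Given a polar point $P$, choose for $\kappa(P)$ an index $j$ such that $\mult_PR_j$ is largest. On the blow-up $\pi$ of $P$, replace $R_j$ by $\pi^*R_j-e_P$, and replace $R_i$ by $\pi^*R_i$ for $i\neq j$. These divisors are effective, and their sum is the new $D$. The choice at $P$ only involves the choices at its ancestors. We fix one such colouring; it does not depend on any connection.

\begin{lem}\label{lem:colour}
The colouring has the following properties.
\begin{enumerate}
\item For every $V$ and every $j$, we have $\sum_{\kappa(P)=j}\mu_P(V)=\rk V$.
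\item For every label $\alpha$ and $a\in A_\alpha$, the points $P_a$ and $Q_\alpha$ have different colours.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Blow up all polar points on $C_V$. The strict transform of $C_V$ is disjoint from $D$, hence from $R_j$. On the other hand, $R_j$ is the total transform of $F$ minus the total transforms of the curves $e_P$ of colour $j$. Intersecting with the strict transform of $C_V$ gives the formula.

(2) The support of $D$ has normal crossings. Blowing up a point on a single component of multiplicity $k$ creates a curve of multiplicity $k-1$. Blowing up the intersection of components of multiplicities $k$ and $k'$ creates one of multiplicity $k+k'-1$. By induction, two components of multiplicity one never meet.

We claim that each component of multiplicity at least two belongs to at least two of the $R_j$. This holds for $F$. Suppose $e_P$ is such a component. Then $o(P)\geq3$, so $P$ lies on a component of multiplicity at least two. By induction, at least two of the numbers $\mult_PR_j$ are positive. Their sum is at least three, so at least two stay positive when the largest is lowered by one. This proves the claim.

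Now $P_a$ has order two, so it lies on a component of multiplicity two. Hence exactly two divisors $R_j,R_{j'}$ pass through $P_a$, each with multiplicity one. If $\kappa(P_a)=j$, then $e_{P_a}$ belongs only to $R_{j'}$. Since $Q_\alpha$ lies on no other component of $D$, its colour is $j'$.
\end{proof}

\begin{definition}
The \emph{unfolding} of $V$ is the collection of partitions $\lambda^1,\dots,\lambda^n$ of $\rk V$, where the parts of $\lambda^j$ are the nonzero numbers $\mu_P(V)$ with $\kappa(P)=j$. We denote the largest part of $\lambda^j$ by $\ell_j$.
\end{definition}

Proposition \ref{prop:pairing} and Lemma \ref{lem:colour}(1) give the two identities
\begin{align}
\delta(V,V)&=\sum_{j=1}^n\big(r^2-\|\lambda^j\|^2\big),\label{eq:unfold}\\
\delta(V',V)&=r'\sum_{j=1}^n(r-\ell_j)+\sum_{P\ \mathrm{polar}}\mu_P(V')\big(\ell_{\kappa(P)}-\mu_P(V)\big).\label{eq:mixed}
\end{align}
By \eqref{eq:unfold}, $V$ contributes to the index of rigidity as much as $n$ regular singular points of types $\lambda^1,\dots,\lambda^n$. In \eqref{eq:mixed}, every term of the last sum is non-negative.

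\subsection{Free chains}
Fix $V$ of rank $r$ and write $\mu_P=\mu_P(V)$. The effect of the Katz operations is governed by the invariants
\[
c(V)=\min_L\delta(L,V),\qquad
c'(V)=\min_L\sum_{s\text{ slope of }L^\vee\otimes V}(s-1)_+,
\]
where $L$ runs over all formal connections of rank one. We now compare them with the unfolding.

A \emph{free chain} of length $k\geq0$ is a sequence of points $P_1,\dots,P_k$ of the following form. Put $e_0=F$ and $e_j=e_{P_j}$. Then $P_1$ is a point of $e_0$, and $P_{j+1}$ is a point of $e_j$ which is not on the strict transform of $e_{j-1}$. Equivalently, $P_1,\dots,P_k$ are the first $k$ points on the graph of a polynomial $y=y_0(z)$. For a finite set $T$ of points, put
\[
w(T)=\sum_{P\in T}(r-\mu_P)\geq0.
\]
Let $\gamma_k$ be the minimum of $w$ over the free chains of length $k$. In particular, $\gamma_0=0$.

\begin{lem}\label{lem:chains}
We have $c(V)\leq\gamma_n$ and $c'(V)\leq\gamma_{n-2}$. If $\gamma_{n-1}=0$, then $V$ is a rank one twist of a regular connection.
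\end{lem}
\begin{proof}
A free chain of length $k\leq n$ lies on the graph of $y_0=z^{n-1}(b+\epsilon)$, where $\epsilon\in\C$ and $b\in z^{-1}\C[z^{-1}]$ has pole order at most $n-1$. For general $s$, the graph of $y_0+sz^k$ has intersection number $\sum_{j\leq k}\mu_{P_j}$ with $C_V$ along $F$. If $k\leq n-1$, the resultant gives the value $\sum_a\min(k,n-1-d(a,b))$ for the same number. Here $a$ runs over the $r$ polar parts of $V$, counted with multiplicity. Therefore
\begin{equation}\label{eq:chain}
w(\{P_1,\dots,P_k\})=\sum_a\big(d(a,b)-(n-1-k)\big)_+\qquad(k\leq n-1).
\end{equation}
The numbers $d(a,b)$ are the slopes of $L^\vee\otimes V$, for any $L$ of rank one with polar part $b$. Taking $k=n-2$ and $k=n-1$ proves the last two assertions.

Let $k=n$. The point $P_n$ has order one and lies on $e_{P_b}$. So either $\mu_{P_n}=0$, or $P_n=Q_{(L,j)}$ for some $L$ of rank one with polar part $b$. In the second case,
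\[
\mu_{P_n}=m_V(L,j)\leq m_V(L,1)=\dim(L^\vee\otimes V)^\nabla.
\]
In the first case, take any $L$ with polar part $b$. In both cases, \eqref{eq:chain} gives
\[
w(\{P_1,\dots,P_n\})=\irr(L^\vee\otimes V)+r-\mu_{P_n}\geq\delta(L,V).\qedhere
\]
\end{proof}

The points of largest multiplicity need not form a free chain. The next lemma says that, in the range which matters, this can be repaired by shortening the chain by two.

\begin{lem}\label{lem:cluster}
Let $T$ be a set of $k$ points with $w(T)<2r$. Then either $\gamma_k\leq w(T)$, or $k\geq2$ and $\gamma_{k-2}\leq w(T)-r$.
\end{lem}
\begin{proof}
We use the proximity inequalities, which follow from Noether's formula. The multiplicities at the points lying on $e_P$ and its strict transforms have sum at most $\mu_P$. For $F$, the corresponding sum is at most $r$. In particular, the multiplicity at a point is at most that at any ancestor.

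Call $P$ \emph{heavy} if $\mu_P>r/2$, and \emph{light} otherwise. The ancestors of a heavy point are heavy. At most one heavy point lies on $F$ and its strict transforms, and the same holds for each $e_P$. It follows that the heavy points form a single free chain $P_1,P_2,\dots$, of some length $0\leq h\leq\infty$. Write $\mu_j=\mu_{P_j}$ and $\mu_0=r$. If $h\geq k$, then $\mu_1,\dots,\mu_k$ are the $k$ largest multiplicities, and $\gamma_k\leq w(T)$.

Assume $h<k$. Exchanging a light point of $T$ for a heavy point outside $T$ lowers $w(T)$. So we may suppose that $T$ consists of $P_1,\dots,P_h$ and $k-h$ light points. Each light point contributes at least $r/2$ to $w(T)$, so $k-h\leq3$.

Choose a light point $Q\in T$. Let $Q'$ be the first light point in the sequence formed by the ancestors of $Q$ and $Q$ itself. Then $\mu_Q\leq\mu_{Q'}$, and $Q'$ lies on $e_j$ for some $j\leq h$. There are two possibilities.
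\begin{enumerate}
\item[(a)] The sequence $P_1,\dots,P_h,Q'$ is a free chain.
\item[(b)] We have $h\geq1$, and $Q'$ lies on $e_j$ or its strict transform for some $j<h$. Since $P_{j+1}$ also lies on $e_j$, we get $\mu_Q\leq\mu_j-\mu_{j+1}\leq r-\mu_h$. Thus $w(\{P_h,Q\})\geq r$.
\end{enumerate}

Suppose $k-h=1$. In case (a) we get $\gamma_k\leq w(T)$. In case (b), the chain $P_1,\dots,P_{h-1}$ gives $\gamma_{k-2}\leq w(T)-r$.

Suppose $k-h=2$. The two light points contribute at least $r$, so the chain $P_1,\dots,P_h$ gives $\gamma_{k-2}\leq w(T)-r$.

Suppose $k-h=3$. The two light points other than $Q$ contribute at least $r$. Case (b) would give $w(T)\geq2r$, so we are in case (a). The chain $P_1,\dots,P_h,Q'$ then gives $\gamma_{k-2}\leq w(T)-r$.
\end{proof}

\begin{prop}\label{prop:local}
The unfolding of $V$ has the following properties.
\begin{enumerate}
\item $\sum_{i}(r-\ell_i)\geq\min\big(c(V),\,c'(V)+r,\,2r\big)$.
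\item For distinct colours $j,j'$, we have $\sum_{i\neq j,j'}(r-\ell_i)\geq\min\big(c'(V),\,r\big)$.
\item If at most one $\lambda^i$ is nontrivial, then $V$ is a rank one twist of a regular connection.
\end{enumerate}
\end{prop}
\begin{proof}
For each $i$, choose a point of colour $i$ and multiplicity $\ell_i$. Apply Lemma \ref{lem:cluster} to all $n$ of these points for (1), to the $n-2$ points with $i\neq j,j'$ for (2), and to $n-1$ points of multiplicity $r$ for (3). The second alternative of that lemma cannot occur when $w(T)<r$. Each assertion now follows from Lemma \ref{lem:chains}.
\end{proof}

\section{Connections on the projective line}
\subsection{Katz operations}
Let $z$ be the coordinate on $\A^1\subset\PP^1$. For $t\in\C$, let $L_t$ be the rank one connection $d+t\,dz$. An irreducible connection $E$ is the generic fibre of a unique simple module over the Weyl algebra. If $E$ is not one of the $L_t$, the Fourier transform of this module has a nonzero generic fibre $\widehat E$, which is again an irreducible connection. Applying the transform twice gives the pullback of $E$ by $z\mapsto-z$. So the inverse of a Katz operation is a composition of Katz operations.

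We need the following standard properties.

\begin{theorem}[{\cite{Malgrange,BE,Sabbah,Arinkin}}]\label{thm:fourier}
Let $E$ and $E'$ be irreducible connections, neither of the form $L_t$.
\begin{enumerate}
\item $\rk\widehat E=\sum_{x\in\A^1}\delta(E_x)+\sum_{s}(s-1)_+$, where $s$ runs over the slopes of $E_\infty$.
\item $\chi(\widehat{E'},\widehat E)=\chi(E',E)$.
\item The exponents of $\widehat E$, at all points, lie in the $\Q$-span of $1$ and the exponents of $E$.
\item Suppose that $E_\infty$ is regular, with scalar monodromy different from $1$. Then $\widehat E$ is singular only at $0$ and $\infty$, and its slopes at $\infty$ are at most $1$. Moreover, $\widehat E_0$ is the direct sum of a trivial connection and $\rk E$ copies of one nontrivial regular connection of rank one.
\end{enumerate}
\end{theorem}

Parts (1), (3) and (4) are consequences of the stationary phase formula; its explicit form is in \cite{Sabbah}. Part (2) is the theorem of Bloch--Esnault \cite{BE} that the index of rigidity is preserved whenever a module and its Fourier transform are both intermediate extensions. One applies it to $E$, $E'$ and $E\oplus E'$. Clearly, $\chi$ is also preserved by M\"obius transformations and by simultaneous twists.

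For all but finitely many $t$, the slopes of $L_t^\vee\otimes E$ at $\infty$ are the numbers $\max(s,1)$. So (1) can be rewritten as
\begin{equation}\label{eq:rank}
\rk\widehat E=-\chi(L_t,E)\qquad\text{for all but finitely many }t.
\end{equation}

Put $c_x=c(E_x)$ and $c'_x=c'(E_x)$. Both vanish where $E$ is not singular.

\begin{definition}
An irreducible connection $E$ of rank $r$ is \emph{reduced} if
\begin{align}
c'_y+\sum_{x\neq y}c_x&\geq r\qquad\text{for every }y\in\PP^1,\label{eq:F}\\
\sum_xc_x&\geq2r.\label{eq:M}
\end{align}
\end{definition}

The next proposition is the reduction step of Katz and Arinkin \cite{Katz,Arinkin}. We recall the argument, which does not use rigidity.

\begin{prop}\label{prop:step}
If $E$ is irreducible of rank $r\geq2$ and not reduced, then it is Katz equivalent to a connection of smaller rank.
\end{prop}
\begin{proof}
Suppose that \eqref{eq:F} fails at $y$, and move $y$ to $\infty$. Choose a rank one connection $L$ such that $L_x$ attains the minimum $c_x$ for all $x\in\A^1$, and $L_\infty$ attains the minimum $c'_\infty$. This is possible because the last condition does not involve the residue at $\infty$. By Theorem \ref{thm:fourier}(1), the Fourier transform of $L^\vee\otimes E$ has rank $c'_\infty+\sum_{x\neq\infty}c_x<r$.

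Suppose that \eqref{eq:M} fails, so that $R=\sum_xc_x<2r$. Move a nonsingular point to $\infty$. Choose $L$ regular at $\infty$, with $L_x$ attaining $c_x$ for all $x\in\A^1$. If $L_\infty$ were trivial, then $\chi(L,E)=2r-R>0$, which contradicts irreducibility. So $L^\vee\otimes E$ satisfies the hypothesis of Theorem \ref{thm:fourier}(4), and its Fourier transform has rank $R\geq r$. Twist this transform by a power of $z$, so that the $r$ nontrivial summands at $0$ become trivial. A second Fourier transform then has rank $R-r<r$. This composition is the middle convolution.
\end{proof}

\subsection{Minimality}
Let $\Sigma$ be the set of singular points of $E$. Choose $n\geq2$ such that all slopes of $E$ are at most $n-1$. Unfolding each $E_x$ gives partitions $\lambda^{x,j}$ of $r$, for $x\in\Sigma$ and $1\leq j\leq n$, with largest parts $\ell_{x,j}$. By \eqref{eq:unfold},
\begin{equation}\label{eq:N}
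N(E)-2=\sum_{x,j}\big(r^2-\|\lambda^{x,j}\|^2\big)-2r^2.
\end{equation}
Put $w_x=\sum_j(r-\ell_{x,j})$ and $w=\sum_{x\in\Sigma}w_x$.

\begin{prop}\label{prop:global}
Let $E$ be reduced. For any choice of $n$ and of the colourings:
\begin{enumerate}
\item $w\geq2r$;
\item $w-2r+\ell_{y,j}+\ell_{y,j'}\geq r$ for every $y\in\Sigma$ and all $j\neq j'$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Suppose $w<2r$. By Proposition \ref{prop:local}(1), each $x$ satisfies $w_x\geq c_x$ or $w_x\geq c'_x+r$. The second inequality can hold for at most one point. If it holds for none, then $\sum c_x\leq w<2r$, contradicting \eqref{eq:M}. If it holds for $y$, then $c'_y+\sum_{x\neq y}c_x\leq w-r<r$, contradicting \eqref{eq:F}.

(2) The left hand side equals
\[
\sum_{i\neq j,j'}(r-\ell_{y,i})+\sum_{x\neq y}w_x.
\]
Suppose that it is less than $r$. By Proposition \ref{prop:local}, the first sum is at least $c'_y$, and $w_x\geq c_x$ for $x\neq y$. This contradicts \eqref{eq:F}.
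\end{proof}

\begin{theorem}\label{thm:minimal}
An irreducible connection of rank at least two is minimal if and only if it is reduced.
\end{theorem}
\begin{proof}
A minimal connection of rank at least two is reduced by Proposition \ref{prop:step}. Conversely, let $E$ be reduced of rank $r$ and suppose that it is not minimal. Choose a shortest sequence $E=E^0,E^1,\dots,E^k$ of Katz operations with $\rk E^k<r$. The last operation is a Fourier transform. By \eqref{eq:rank},
\[
\rk E^k=-\chi(L_t,E^{k-1})
\]
for all but finitely many $t$.

We transport the connections $L_t$ backwards from $E^{k-1}$ to $E^0$ by the inverse operations. This can fail only at a Fourier transform $E^i=\widehat{E^{i-1}}$, when the transported connection is some $L_{t'}$. Different values of $t$ give different values of $t'$. If the failure occurred for infinitely many $t$, then the invariance of $\chi$ and \eqref{eq:rank} would give $\rk E^k=\rk\widehat{E^i}=\rk E^{i-1}$, and the sequence would not be shortest. So, after discarding finitely many $t$, we obtain irreducible connections $G^t$ with
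\begin{equation}\label{eq:family}
-\chi(G^t,E)=\rk E^k<r,\qquad \chi(G^t,G^t)=2,\qquad \chi(G^s,G^t)=0\quad(s\neq t).
\end{equation}
By Theorem \ref{thm:fourier}(3), the exponents of all the $G^t$ lie in one countable set. It is the $\Q$-span of $1$ and the exponents of the finitely many twists in the sequence.

Fix $t$, put $r'=\rk G^t$, and unfold $E$ with an $n$ which is also large enough for $G^t$. Summing \eqref{eq:mixed} over $\Sigma$ gives
\begin{equation}\label{eq:key}
\begin{split}
-\chi(G^t,E)={}&r'(w-2r)+\sum_{x\notin\Sigma}\delta(G^t_x,E_x)\\
&+\sum_{x\in\Sigma}\ \sum_{P\ \mathrm{polar}}\mu_P(G^t_x)\big(\ell_{x,\kappa(P)}-\mu_P(E_x)\big).
\end{split}
\end{equation}
All terms are non-negative, the first one by Proposition \ref{prop:global}(1). If $G^t$ were singular at some $x\notin\Sigma$, then $\delta(G^t_x,E_x)=r\,\delta(G^t_x)\geq r$, contradicting \eqref{eq:family}. Hence every $G^t$ is nonsingular outside $\Sigma$.

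Now fix $n$ such that $E$ and uncountably many $G^t$ have slopes at most $n-1$, and consider only these $t$. Since $\chi$ depends only on formal data, \eqref{eq:family} shows that the collections $(G^t_x)_{x\in\Sigma}$ are pairwise non-isomorphic. As the exponents lie in a countable set, infinitely many polar parts occur among the $G^t_y$ for some $y\in\Sigma$.

Only finitely many polar points lie on the spectral curve of $E_y$. By Lemma \ref{lem:chart}, we can therefore choose $t$, a label $\alpha$ occurring in $G^t_y$, and $a\in A_\alpha$, such that $\mu_{P_a}(E_y)=0$. Then also $\mu_{Q_\alpha}(E_y)=0$. Both points have positive multiplicity for $G^t_y$, and they have distinct colours $j,j'$ by Lemma \ref{lem:colour}(2). So \eqref{eq:key} and Proposition \ref{prop:global}(2) give
\[
-\chi(G^t,E)\geq w-2r+\ell_{y,j}+\ell_{y,j'}\geq r.
\]
This contradicts \eqref{eq:family}.
\end{proof}

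\subsection{Finiteness}
By Proposition \ref{prop:global}(1), the unfolding of a reduced connection satisfies the hypothesis of the following result, which is due to Kostov \cite{Kostov} and Oshima \cite{Oshima}.

\begin{prop}\label{prop:oshima}
Let $\lambda^1,\dots,\lambda^k$ be nontrivial partitions of $r$, with largest parts $\ell_i$. Suppose that $\sum_i(r-\ell_i)\geq2r$, and put $q=\sum_i(r^2-\|\lambda^i\|^2)-2r^2$. Then $k\geq3$, and $q$ is even and non-negative. Moreover:
\begin{enumerate}
\item if $q=0$, then each $\lambda^i$ has equal parts, and the numbers of parts are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$;
\item if $q>0$ and $k\geq4$, then $r\leq q+2$;
\item if $q>0$ and $k=3$, then $r\leq3q+6$.
\end{enumerate}
\end{prop}
\begin{proof}
A proof is given in Appendix \ref{app}.
\end{proof}

\begin{lem}\label{lem:three}
Let $E$ be reduced, and suppose that exactly three of the $\lambda^{x,j}$ are nontrivial. Then $E$ is a rank one twist of a Fuchsian connection with three singular points, whose types are these three partitions.
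\end{lem}
\begin{proof}
If two of the nontrivial partitions belonged to the same point, Proposition \ref{prop:global}(2) would give $r-\ell\geq r$, where $\ell$ is the largest part of the third. So they belong to three distinct points, which are the essential points by \eqref{eq:unfold}. By Proposition \ref{prop:local}(3), each $E_x$ is a twist of a regular connection. One global twist removes all polar parts and moves the scalar monodromies at the other points to an essential point. Finally, at an essential point $x$, the numbers $\mu_{Q_\alpha}(E_x)=m_{E_x}(\alpha)$ are smaller than $r$ and have sum $r$. So they are the parts of the nontrivial partition at $x$.
\end{proof}

\begin{theorem}\label{thm:bound}
Let $E$ be minimal of rank $r$, with $N=N(E)>2$. Then either $r\leq N$, or $E$ is a rank one twist of a Fuchsian connection with three singular points and $r\leq3N$. Both bounds are attained for every even $N>2$.
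\end{theorem}
\begin{proof}
Connections of rank one have $N=0$. So $r\geq2$, and $E$ is reduced. Apply Proposition \ref{prop:oshima} to the nontrivial partitions in the unfolding. By \eqref{eq:N}, we have $q=N-2$. If $k\geq4$, then $r\leq N$. If $k=3$, then $r\leq3N$, and Lemma \ref{lem:three} applies.

Let $N=2m$ with $m\geq2$. Consider the Fuchsian types
\[
\big((m,m),(m,m),(m,m),(m,m-1,1)\big)
\]
and
\[
\big((3m,3m),(2m,2m,2m),(m,m,m,m,m,m-1,1)\big).
\]
Their ranks are $N$ and $3N$, and both have $\sum(r-\ell_i)=2r$ and $q=N-2$. They define indivisible vectors in the fundamental region of a star-shaped quiver. By \cite{CB}, for very general eigenvalues with total trace zero, there are semisimple matrices $B_i$ with these eigenvalue multiplicities and with sum zero.

Consider the connection $d+\sum_iB_i\,dz/(z-x_i)$. Distinct eigenvalues of $B_i$ do not differ by integers, so it has the prescribed type. It is irreducible, since a subconnection would make a proper partial sum of the eigenvalues an integer. Here $c_{x_i}=r-\ell_i<r$ and $\sum c_x=2r$, so the connection is reduced. It is minimal by Theorem \ref{thm:minimal}.
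\end{proof}

\begin{cor}\label{cor:finite}
Fix $N>2$. The minimal irreducible connections on $\PP^1$ with $N(E)=N$ have finitely many types. On curves of positive genus, only finitely many genera and types occur among all irreducible connections with $N(E)=N$.
\end{cor}
\begin{proof}
We have
\[
N-2=(2g-2)r^2+\sum_x\delta(E_x,E_x).
\]
For $g=0$, the rank is bounded by Theorem \ref{thm:bound}. For $g\geq2$, the formula bounds both $g$ and $r$. For $g=1$, some $\delta(E_x,E_x)$ is positive. It is then at least $2r-2$ by \eqref{eq:unfold}, so $r\leq N/2$.

In every case, $r$ and $\sum_x\delta(E_x,E_x)$ are bounded in terms of $N$. This bounds the number of essential points and the multiplicities. It also bounds the numbers $d(a,a')$, which lie in $\frac1{r!}\Z$. Only finitely many types remain.
\end{proof}

\begin{rem}
Since $q\geq0$ in Proposition \ref{prop:oshima}, a reduced connection has $N\geq2$. So a rigid irreducible connection is Katz equivalent to a connection of rank one, which recovers the theorem of Arinkin \cite{Arinkin}.
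\end{rem}

\subsection{Dimensions two and four}
\begin{cor}\label{cor:two}
The type of a minimal irreducible connection with $N=2$ is a multiple of one of the thirteen types in Corollary \ref{cor:C}.
\end{cor}
\begin{proof}
Apply Proposition \ref{prop:oshima}(1) to the unfolding. If there are three nontrivial partitions, Lemma \ref{lem:three} gives a multiple of one of the three Fuchsian types.

Otherwise, $r=2m$ and every partition in the unfolding is $(m,m)$ or $(2m)$. Since $m_{E_x}(\alpha)=\mu_{Q_\alpha}(E_x)$, every label which occurs has multiplicity $m$ or $2m$. An essential point $x$ therefore carries either two labels of rank one or one label of rank two, with multiplicity $m$. So the type is $m$ times a type of rank two.

Let $d_x$ be the pole order of the difference of the two polar parts. It is an integer in the first case and lies in $\frac12+\Z$ in the second. In both cases, \eqref{eq:delta} gives $\delta(E_x,E_x)=2m^2(\lceil d_x\rceil+1)$. The condition $N=2$ becomes $\sum_x(\lceil d_x\rceil+1)=4$, and its solutions are the ten listed types.
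\end{proof}

\begin{cor}\label{cor:four}
Let $E$ be minimal with $N=4$, and suppose that $E$ is not a rank one twist of a Fuchsian connection with three singular points. Then the nontrivial partitions in its unfolding form one of the tuples
\[
(11,11,11,11,11),\quad(21,21,111,111),\quad(31,22,22,1111),\quad(22,22,22,211).
\]
\end{cor}
\begin{proof}
In the notation of Proposition \ref{prop:oshima}, we have $q=2$ and $k\geq4$, so $r\leq4$. We use formula \eqref{eq:q} below. If $r=2$, then $k=5$. If $r\geq3$, then $\sum(r-\ell_i)=2r$ and $\sum\eta_i=2$. The values of $(r-\ell,\eta)$ are $(1,1)$ and $(2,0)$ for the partitions $21$ and $111$. They are $(1,2)$, $(2,0)$, $(2,2)$ and $(3,0)$ for $31$, $22$, $211$ and $1111$. The solutions with $k\geq4$ are the remaining three tuples.
\end{proof}

\appendix
\section{Proof of Oshima's inequalities}\label{app}
We prove Proposition \ref{prop:oshima}. Since $r-\ell_i<r$, we have $k\geq3$. Each $r^2-\|\lambda^i\|^2$ is even, so $q$ is even. Put
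\[
e=\sum_i(r-\ell_i)-2r\geq0,\qquad \eta_i=\sum_{u\text{ part of }\lambda^i}u(\ell_i-u)\geq0.
\]
Then
\begin{equation}\label{eq:q}
q=re+\sum_i\eta_i,
\end{equation}
so $q\geq0$. If $q=0$, then each $\lambda^i$ has $n_i\geq2$ equal parts, and $\sum_i(1-1/n_i)=2$. This gives (1).

Assume $q>0$. If $e\geq1$, then $r\leq q$. So we may assume $e=0$. Call a part of $\lambda^i$ \emph{short} if it is smaller than $\ell_i$. Each short part contributes at least $\ell_i-1$ to $\eta_i$. If $\ell_i$ divides $r$, there cannot be exactly one short part. Hence
\begin{equation}\label{eq:short}
\eta_i>0\ \Rightarrow\ \eta_i\geq\ell_i-1,\qquad\qquad
\eta_i>0,\ \ell_i\mid r\ \Rightarrow\ \eta_i\geq2\ell_i-2.
\end{equation}

Suppose $k\geq4$. Put $b_i=r-\ell_i\geq1$, so that $\sum b_i=2r$. If $b_i<r/2$, the short parts of $\lambda^i$ have sum $b_i$, and so $\eta_i\geq b_i(r-2b_i)$. If some $b_i\leq r/2-1$, this is at least $r-2$ by concavity, and we are done. Otherwise, all $b_i\geq(r-1)/2$. If $r$ is odd, at least two of the $b_i$ equal $(r-1)/2$, because their sum is $2r$; thus $q\geq r-1$. If $r$ is even, then $k=4$ and all $\ell_i=r/2$, so $q\geq r-2$ by \eqref{eq:short}. This proves (2).

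Suppose $k=3$. Order the partitions so that $\ell_1\geq\ell_2\geq\ell_3$; these numbers have sum $r$. We must show that $q\geq r/3-2$. Since $q\geq2$, we may assume $r>12$. By \eqref{eq:short}, we may also assume that $\eta_i=0$ whenever $\ell_i\geq r/3-1$. In particular $\eta_1=0$, so $\ell_1$ is $r/2$ or $r/3$. The second value would force all $\ell_i=r/3$ and $q=0$. Therefore $r$ is even, $\ell_1=r/2$, and $r/4\leq\ell_2<r/2$.

If $\eta_2=0$, then $(\ell_2,\ell_3)$ is $(r/3,r/6)$ or $(r/4,r/4)$. By \eqref{eq:short}, $q=\eta_3\geq2\ell_3-2\geq r/3-2$.

If $\eta_2>0$, then $3\ell_2+3<r\leq4\ell_2$. If $\lambda^2$ has a single short part $u$, then $u=r-3\ell_2>1$, and $u\neq\ell_2-1$ because $r$ is even. So $\eta_2\geq2\ell_2-4$. The same bound holds if there are several short parts. Hence $q\geq r/2-4\geq r/3-2$. This proves (3). \qed

\end{document}
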